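\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1.1}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mo}{\M^{\mathrm{o}}}
\newcommand{\Mt}{\M^{\mathrm{t}}}
\newcommand{\Mm}{\M^{\mathrm{min}}}
\newcommand{\Mg}{\M^{\mathrm{gn}}}
\newcommand{\Ma}{\M^{\mathrm{an}}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

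\title{Genuinely New Maass Waveforms on $\Gamma_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Str\"omberg proved that $\Gamma_0(9)$ has no genuinely new Maass waveforms: its cusp forms are spanned by oldforms, twists, and forms on larger congruence groups. We determine the genuinely new forms on $\Gamma_0(N)$ for every $N$. There are none if and only if $N$ is divisible by $4$, $9$ or $25$, or two of its prime factors have even exponent. At all other levels we give a basis of newforms for the genuinely new space and prove a Weyl law for it. This proves Str\"omberg's conjecture for $\Gamma_0(25)$ and settles the question he left open for square levels. We also treat forms with arbitrary Nebentypus, allowing characters on the larger groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Experimental observations and earlier work}
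Tables of Maass waveforms contain coincidences which the newform theory of Atkin and Lehner \cite{AL} does not account for. Str\"omberg \cite{St} observed numerically, and then proved, that every Maass cusp form on $\Gamma_0(9)$ is a sum of oldforms, twists of forms of level $1$ and $3$, and functions $g(3z)$ with $g$ a form on a subgroup $\Gamma^3$ of index three in the modular group. In his terminology, $\Gamma_0(9)$ has no \emph{genuinely new} forms. In \cite[Section 8]{St} he reached the same conclusion for $\Gamma_0(4)$, conjectured it for $\Gamma_0(25)$, and reported two eigenvalues of $\Gamma_0(49)$ which he could not trace to another group. He posed the case of a general square level as an open problem.

A second result of \cite{St} is that the new spectrum of $\Gamma_0(9)$ is not simple. Humphries \cite{Hum} extended this to all levels divisible by the square of an odd prime, by a twisting argument which avoids the larger groups. Booker, Lee and Str\"ombergsson \cite{BLS} found the trace formula for the space which remains when oldforms and twists have been removed. In the holomorphic case Zhang \cite{Zh} identified the newforms of level $4$ with forms of level one with a character, and Saito and Yamauchi \cite{SY} had earlier decomposed spaces of prime power level by means of twisting operators. These works leave open which forms of a general level come from larger groups.

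\subsection{Formulation and discussion of the main theorem}
A \emph{supergroup} of $\Gamma_0(N)$ is a group $\Gamma\supsetneq\Gamma_0(N)$ such that $A\Gamma A^{-1}\subseteq\PSL(\Z)$ for some $A\in\PGL(\Q)$. A form on $\Gamma_0(N)$ is a \emph{lift} if it is invariant under a supergroup. A newform is a \emph{twist} if it arises by twisting a newform of lower level, with any Nebentypus, by a Dirichlet character. Otherwise it is \emph{minimal}. A form is \emph{genuinely new} if it is orthogonal to all oldforms, twists and lifts. This is the definition of \cite[Sections 4 and 8]{St}, where the strictness of the inclusion is left implicit.

Let $\E(N)$ be the set of primes which divide $N$ and have even exponent in $N$. We call $N$ \emph{admissible} if
\[
4\nmid N,\qquad 9\nmid N,\qquad 25\nmid N\qquad\text{and}\qquad|\E(N)|\le1.
\]

\begin{thm}\label{thm:main}
There are non-zero genuinely new Maass waveforms on $\Gamma_0(N)$ if and only if $N$ is admissible. In that case the genuinely new forms are spanned by all newforms if $\E(N)=\emptyset$, and by the minimal newforms with Atkin--Lehner eigenvalue $-1$ at $p$ if $\E(N)=\{p\}$. The number of these newforms with Laplace eigenvalue at most $\frac14+T^2$ is
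\begin{equation}\label{eq:count}
\frac{c(N)}{12}\,T^2+O_N(T\ln T),
\end{equation}
where $c$ is multiplicative and
\[
c(p)=p-1,\qquad c(p^2)=(p-1)\Big\lfloor\frac p4\Big\rfloor,\qquad
c(p^n)=\frac{p^{n-3}(p-1)^2(p+1)}{\gcd(2,n)^2}\quad(n\ge3).
\]
\end{thm}

At the levels divisible by $4$, $9$ or $25$ we obtain explicit orthogonal decompositions (Propositions \ref{prop:cube} and \ref{prop:square}). For $N=9$ the decomposition is that of \cite[Theorem 1.1]{St}. To prove that the forms named in the theorem are genuinely new we must control all supergroups, and this is done by a $p$-adic argument. The primes $2$, $3$ and $5$ are special because they are the only ones for which $a^2=a^{-2}$ for all $a\in\F_p^\times$.

Str\"omberg also raised the possibility of lifts from supergroups with non-trivial characters. Theorem \ref{thm:char} is the corresponding classification, and it holds for every level and every Nebentypus.

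\subsection{Applications}
For square levels the main theorem takes the following form.

\begin{cor}
Let $n>1$. Then $\Gamma_0(n^2)$ has non-zero genuinely new Maass waveforms if and only if $n$ is a power of a prime $p\ge7$.
\end{cor}

The computations in \cite{St} indicated that each newform on the cycloidal group $\Gamma^5$ appears twice on $\Gamma_0(25)$, but only one map between the two spaces was known. The next result supplies the second map and the conjectured orthogonality.

\begin{prop}\label{prop:25}
The space of Maass waveforms on $\Gamma_0(25)$ is the orthogonal sum of the old space, the span of the twists, and two copies of the new space of $\Gamma^5$. The copies are the images of the isometries
\[
g\mapsto g(5z)\qquad\text{and}\qquad g\mapsto\frac1{\sqrt5}\sum_{j\bmod5}\Big(\frac j5\Big)g(5z+j).
\]
\end{prop}

Genuinely new forms can be forced to occur with multiplicity.

\begin{prop}\label{prop:mult}
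Let $f$ be a genuinely new newform of level $N$ and let $p^2\mid N$. The twist of $f$ by $\left(\frac{\cdot}{p}\right)$ is a lift if $p\in\E(N)$ and $p\equiv1\bmod4$, and is genuinely new otherwise. If $p\equiv3\bmod4$, each Laplace eigenspace contains equally many even and odd genuinely new newforms.
\end{prop}

Thus a proportion $6/56$ of the spectrum of $\Gamma_0(49)$ is genuinely new, and all of it has multiplicity at least two. This agrees with \cite[Section 8]{St}, where two out of $23$ computed eigenvalues remained unexplained and seemed to be multiple.

\subsection{Road map}
Section \ref{sec:back} fixes notation and lists the results we quote. In Section \ref{sec:small} we decompose the forms of level $p^2M$ for small $p$. Section \ref{sec:main} contains the precise statement and the proof of the main theorem. That proof relies on a description of the supergroups, given in Section \ref{sec:super}, and on the Weyl law, proved in Section \ref{sec:weyl}. Characters are treated in Section \ref{sec:char}, and we end with some remarks.

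\section{Background material}\label{sec:back}

\subsection{Maass waveforms}
We write $f|\gamma$ for $z\mapsto f(\gamma z)$ and put
\[
V_d=\mat d001,\qquad u(x)=\mat1x01,\qquad l(x)=\mat10x1 .
\]
Let $\M(\Gamma,R)$ be the space of Maass cusp forms on $\Gamma$ with eigenvalue $\frac14+R^2$. We omit $R$ except when counting eigenvalues. The space for $\Gamma_0(N)$ is $\M(N)$, or $\M(N,\chi)$ with Nebentypus $\chi$. The Petersson product is divided by the covolume, so that it does not depend on the group and rational matrices act by isometries. For a congruence subgroup $\Gamma$ of $\PSL(\Z)$ we have Weyl's law \cite[Chapter 11]{He}:
\begin{equation}\label{eq:weyl}
\sum_{|R|\le T}\dim\M(\Gamma,R)=\frac{[\PSL(\Z):\Gamma]}{12}\,T^2+O(T\ln T).
\end{equation}

We use the standard theory of newforms, including strong multiplicity one. It gives an orthogonal decomposition
\[
\M(N)=\Mo(N)\oplus\Mt(N)\oplus\Mm(N)
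\]
into the spans of oldforms, twists and minimal newforms, and likewise with Nebentypus. The genuinely new space $\Mg(N)$ consists of the elements of $\Mm(N)$ which are orthogonal to all lifts.

\begin{lemma}\label{lem:old}
If $p\mid N$ and $g\in\M(N,\chi)$ is fixed by $u(1/p)$ or by $l(N/p)$, then $g$ is an oldform.
\end{lemma}
\begin{proof}
In the first case the Fourier coefficients of $g$ with index prime to $N$ vanish, so $g$ is old. The Fricke involution reduces the second case to the first.
\end{proof}

\subsection{Groups containing $\Gamma_0(N)$}
Let $Q\mid N$ with $(Q,N/Q)=1$. The Atkin--Lehner involution $W_Q$ is given by an integral matrix $\mat{Qx}{y}{Nz}{Qt}$ of determinant $Q$. For a newform $f$ with trivial Nebentypus and $p^n\,\|\,N$, we denote the eigenvalue of $W_{p^n}$ by $w_p(f)$. If $Q=q^2>1$, conjugation by $V_q$ takes $\langle\Gamma_0(N),W_Q\rangle$ into $\PSL(\Z)$, so this group is a supergroup.

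We need three classical theorems.
\begin{enumerate}[(G1)]
\item (Newman \cite{Ne}) The groups between $\Gamma_0(N)$ and $\PSL(\Z)$ are the $\Gamma_0(d)$ with $d\mid N$.
\item (Lehner and Newman \cite{LN}; see also \cite{AL}) If $4\nmid N$ and $9\nmid N$, the normalizer of $\Gamma_0(N)$ in $\PSL(\mathbb R)$ is the union of the cosets $W_Q\Gamma_0(N)$.
\item (Dickson; see \cite[II.8.27]{Hup}) A proper subgroup of $\PSL(\F_p)$, $p\ge5$, either has a normal subgroup of order $p$, or has order prime to $p$ and is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.
\end{enumerate}

\subsection{Twists and local components}
A newform has local components $\pi_p$, which are infinite-dimensional irreducible representations of $\GL(\Q_p)$. Its level is $\prod p^{a(\pi_p)}$, where $a(\cdot)$ is the conductor exponent \cite{Ca}. The newform is minimal if and only if every $\pi_p$ is minimal, that is, has the least conductor among its twists. We use the following facts.
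\begin{enumerate}[(L1)]
\item For principal series and special representations, $a(\pi(\mu_1,\mu_2))=a(\mu_1)+a(\mu_2)$ and $a(\mu\,\mathrm{St})=\max(1,2a(\mu))$ \cite{Sc}. A supercuspidal $\pi$ with central character $\omega$ has $a(\pi)\ge\max(2,2a(\omega))$ \cite[Proposition 3.4]{Tu}.
\item If $\pi$ is minimal with central character $\omega$, then $a(\pi\otimes\mu)=\max(a(\pi),a(\mu)+a(\omega\mu))$ \cite[Lemma 1.4]{BLS}.
\item For trivial Nebentypus, $w_p(f)$ is the root number of $\pi_p$. It equals $\mu(-1)$ if $\pi_p$ is $\pi(\mu,\mu^{-1})$ or $\mu\,\mathrm{St}$ with $\mu$ ramified \cite{Sc}.
\item Let $p$ be odd and let $\pi$ be supercuspidal with trivial central character and even $a(\pi)$. The unramified quadratic twist preserves its root number, and a ramified quadratic twist multiplies it by $-\left(\frac{-1}p\right)$ \cite[Corollary 3.1 and Theorem 3.2]{Pa}.
\end{enumerate}

\begin{lemma}\label{lem:minimal}
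Let $\pi$ have trivial central character. If $a(\pi)\le1$ then $\pi$ is minimal. If $p$ is odd and $a(\pi)\ge2$, then $\pi$ is minimal if and only if it is supercuspidal, and this always holds when $a(\pi)$ is odd.
\end{lemma}
\begin{proof}
Everything follows from (L1) except that a supercuspidal $\pi$ is minimal. Write $\pi=\pi_0\otimes\mu$ with $\pi_0$ minimal, so that $\pi_0$ has central character $\mu^{-2}$. Since $p$ is odd, either $a(\mu)\le1$ or $a(\mu)=a(\mu^2)$. In both cases $2a(\mu)\le a(\pi_0)$ by (L1), and then $a(\pi)=a(\pi_0)$ by (L2).
\end{proof}

\section{Maass cusp forms on $\Gamma_0(p^2M)$}\label{sec:small}

In this section $N=p^2M$ with $p$ prime, and
\[
\Theta=V_p\Gamma_0(N)V_p^{-1}=\left\{\mat ab{Mc}d\in\Gamma_0(M)\;:\;b\equiv c\equiv0\bmod p\right\}.
\]
The map $g\mapsto g|V_p$ is an isometry from $\M(\Theta)$ onto $\M(N)$. If $\Theta\subsetneq\Gamma\subseteq\Gamma_0(M)$, then $\M(\Gamma)|V_p$ consists of lifts. For such a group we let $\M^*(\Gamma)$ be the orthogonal complement of $\M(M)$ in $\M(\Gamma)$.

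\subsection{The case $p\mid M$}
For $t\in\F_p^\times$ put
\[
\Gamma_{M,t}=\left\{\mat ab{Mc}d\in\Gamma_0(M)\;:\;ab+t\,cd\equiv0\bmod p\right\}.
\]
The condition resembles the congruence $ab+cd\equiv0\bmod3$ which describes $\Gamma^3$.

\begin{prop}\label{prop:cube}
Let $p\in\{2,3,5\}$ and $p^3\mid N$. Each $\Gamma_{M,t}$ is a group containing $\Theta$ with index $p$, and there is an orthogonal decomposition
\[
\M(N)=\big(\M(N/p)+\M(N/p)|V_p\big)\oplus\bigoplus_{t\in\F_p^\times}\M^*(\Gamma_{M,t})|V_p .
\]
\end{prop}
\begin{proof}
For $\gamma=\mat ab{Mc}d\in\Gamma_0(M)$ let $\xi(\gamma)=(ab,cd)\in\F_p^2$. Since $p\mid M$ we have $ad\equiv1\bmod p$, and since $p\le5$ it follows that $a^2\equiv d^2\equiv\pm1$. Matrix multiplication now gives
\[
\xi(\gamma\gamma')=\xi(\gamma)+a^2\xi(\gamma').
\]
Thus $\gamma\cdot v=a^2v+\xi(\gamma)$ defines an affine action of $\Gamma_0(M)$ on $\F_p^2$, in which $\Theta$ is the stabilizer of $0$. The matrices $u(1)$ and $l(M)$ generate all translations. For a line $\ell$ through $0$, the stabilizer of $\ell$ is $\Gamma_\ell=\xi^{-1}(\ell)$, and it contains $\Theta$ with index $p$.

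Let $\Theta_0\subseteq\Theta$ be the kernel of the action. The translations act unitarily on $\M(\Theta_0)$. Let $e_\ell$ be the average over $\ell$ and $e$ the average over $\F_p^2$. These projections commute with $\Theta$, which acts on $\F_p^2$ by scalars. Hence they project $\M(\Theta)$ orthogonally onto $\M(\Gamma_\ell)$ and $\M(M)$. Every non-zero vector lies on exactly one of the $p+1$ lines, so we have the familiar idempotent relations (cf.\ \cite{KR})
\[
e_\ell e_{\ell'}=e\quad(\ell\ne\ell'),\qquad\sum_\ell e_\ell=1+pe .
\]
Therefore $1=e+\sum_\ell(e_\ell-e)$ is a sum of mutually orthogonal projections, and
\[
\M(\Theta)=\M(M)\oplus\bigoplus_\ell\M^*(\Gamma_\ell).
\]
The two coordinate axes give the groups $\Gamma_0(N/p)$ and $V_p\Gamma_0(N/p)V_p^{-1}$, and the other lines give the $\Gamma_{M,t}$. It remains to apply $V_p$.
\end{proof}

\subsection{The case $p\nmid M$}
Here we use representations of finite groups, as in \cite[Section 7]{St}, where the idea is credited to Mellit and Buzzard; see also \cite{MS}. Reduction modulo $p$ maps $\Gamma_0(M)$ onto $G=\PSL(\F_p)$, so $G$ acts unitarily on
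\[
X=\M(\Gamma(p)\cap\Gamma_0(M)).
\]
Let $D$ be the diagonal subgroup of $G$, let $U$ and $U^-$ be the upper and lower unipotent subgroups, and let $w=\mat0{-1}10$. Then $X^D=\M(\Theta)$, and the action of $w$ on $X^D$ corresponds under $V_p$ to that of $W_{p^2}$ on $\M(N)$.

An irreducible representation of $G$ is \emph{cuspidal} if it has no non-zero $U$-fixed vector. We have $X=X'\oplus X^c$, where $X'$ is generated by $X^U$ and $X^c$ is the sum of the cuspidal constituents.

\begin{lemma}\label{lem:cusp}
For every prime $p\nmid M$ we have $\Mm(N)\subseteq(X^c)^D|V_p$, with equality if $M=1$.
\end{lemma}
\begin{proof}
Let $Z=\bigoplus_\psi\M(pM,\psi)$, where $\psi$ runs over the even characters modulo $p$. Then $X^U=Z$ and $X^{U^-}|V_p=Z$. The Bruhat decomposition $G=UD\cup UDwU$ gives $X'=X^U+\sum_jX^{U^-}|u(j)$, and so
\[
X'|V_p=Z|V_p+\sum_{j\bmod p}Z|u(j/p).
\]
For a character $\chi$ modulo $p$, possibly principal, let $h_\chi$ be obtained from $h$ by multiplying its $n$-th Fourier coefficient by $\chi(n)$. The translates $h|u(j/p)$ span the same space as $h$ and the $h_\chi$. Thus $X'|V_p$ is spanned by the forms $h$, $h|V_p$ and $h_\chi$, with $h\in Z$ an eigenform of the Hecke operators prime to $N$. Each of these has the Hecke eigenvalues of a twist of a newform of level dividing $pM$. It is therefore orthogonal to $\Mm(N)$, which proves the inclusion.

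Let $M=1$. The old space lies in $Z+Z|V_p$. By (L2), a non-minimal newform of level $p^2$ is of the form $h_\chi$, with $h$ of level $1$ or $p$ and $\chi$ of conductor $p$. Hence $\Mo(N)\oplus\Mt(N)\subseteq X'|V_p$, which gives equality.
\end{proof}

For $p=2,3,5$ the group $G$ is $S_3$, $A_4$, $A_5$, and $D$ has order $1$, $1$, $2$. In each case exactly one subgroup $C$ of index $p$ contains $D$. Its preimage in $\PSL(\Z)$ is the cycloidal group $\Gamma^p$. Put
\[
\mathcal L=\M^*(\Gamma^p\cap\Gamma_0(M))|V_p,\qquad\mathcal Y=(X')^D|V_p .
\]
By Lemma \ref{lem:cusp}, $\mathcal Y\subseteq\Mo(N)\oplus\Mt(N)$, with equality if $M=1$.

\begin{prop}\label{prop:square}
Let $p^2\,\|\,N$. If $p=2$ or $3$, then $\M(N)=\mathcal Y\oplus\mathcal L$. If $p=5$, then
\[
\M(N)=\mathcal Y\oplus\mathcal L\oplus\mathcal L_\chi,
\]
where $\mathcal L_\chi$ is the image of $\mathcal L$ under twisting by $\chi=\left(\frac\cdot5\right)$. This twist is an isometry on $\mathcal L$, and every element of $\mathcal L_\chi$ is a difference of two lifts. All sums are orthogonal.
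\end{prop}
\begin{proof}
The cuspidal representations are the sign character of $S_3$, the two non-trivial linear characters of $A_4$, and the four-dimensional representation of $A_5$. In each case these are exactly the non-trivial constituents of the permutation representation on $C\backslash G$. Hence $\M^*(\Gamma^p\cap\Gamma_0(M))=(X^c)^C$, and this space generates $X^c$. For $p=2,3$ it is all of $X^c$, and we are done.

Let $p=5$. For $g\in(X^c)^C$ and $j\in\F_5$ put $g_j=g|u(j)$. The group $G$ permutes the $g_j$ as it permutes the five cosets $Cu(j)$, that is, doubly transitively. Their sum is $U$-fixed, hence zero. It follows that, for $g,h\in(X^c)^C$,
\begin{equation}\label{eq:gram}
\langle g_i,h_i\rangle=\langle g,h\rangle,\qquad\langle g_i,h_j\rangle=-\tfrac14\langle g,h\rangle\quad(i\ne j).
\end{equation}
The $g_j$ span $X^c$ as $g$ varies, and the generator $\diag(2,3)$ of $D$ sends $g_j$ to $g_{-j}$. Therefore $(X^c)^D$ is spanned by the vectors $g$ and
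\[
g'=(g_1+g_4)-(g_2+g_3).
\]
By \eqref{eq:gram}, $\langle g,h'\rangle=0$ and $\langle g',h'\rangle=5\langle g,h\rangle$. Moreover $g'|V_5=\sqrt5\,(g|V_5)_\chi$. Finally, each of $g_1+g_4$ and $g_2+g_3$ is fixed by the stabilizer of a pair of cosets. This stabilizer has order $6$ and contains $D$, so both vectors give lifts.
\end{proof}

The case $N=25$ is Proposition \ref{prop:25}. The prime $7$ behaves differently.

\begin{lemma}\label{lem:seven}
Let $49\,\|\,N$ and let $E\cong A_4$ be a subgroup of $\PSL(\F_7)$ containing $D$. If $f\in\Mm(N)$ and $f|W_{49}=-f$, then $f$ is orthogonal to $X^E|V_7$.
\end{lemma}
\begin{proof}
The cuspidal representations of $\PSL(\F_7)$ have dimensions $3$, $3$ and $6$. The character of the last one is $2$ on involutions and $0$ on elements of order three. Its fixed spaces under $D\cong\Z/3\Z$ and under $\langle D,w\rangle\cong S_3$ thus both have dimension two, so $w$ acts trivially on its $D$-fixed vectors. By Lemma \ref{lem:cusp}, $f|V_7^{-1}$ therefore lies in a sum of three-dimensional representations. These are faithful, hence irreducible on $A_4$, and contain no $E$-fixed vector.
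\end{proof}

\section{The main theorem}\label{sec:main}

If $\E(N)=\{p\}$, let $\Mm(N)^\pm$ be the span of the minimal newforms with $w_p(f)=\pm1$. The main theorem can then be stated as follows.

\begin{mainthm}
The following hold for every spectral parameter.
\begin{enumerate}[(a)]
\item If $N$ is not admissible, then $\Mg(N)=0$.
\item If $N$ is admissible and $\E(N)=\emptyset$, then $\M(N)=\Mo(N)\oplus\Mg(N)$.
\item If $N$ is admissible and $\E(N)=\{p\}$, then in the orthogonal decomposition
\[
\M(N)=\Mo(N)\oplus\Mt(N)\oplus\Mm(N)^+\oplus\Mm(N)^-
\]
the third summand consists of lifts and the fourth equals $\Mg(N)$.
\end{enumerate}
For admissible $N$, the sum $\sum_{|R|\le T}\dim\Mg(N,R)$ is given by \eqref{eq:count}, and $c(N)>0$.
\end{mainthm}
\begin{proof}
If $4$, $9$ or $25$ divides $N$, then (a) follows from Proposition \ref{prop:cube} or \ref{prop:square}. Suppose that $\E(N)$ contains two primes, and let $P$ and $Q$ be their exact powers in $N$. The commuting involutions $W_P$ and $W_Q$ can be diagonalized simultaneously on $\M(N)$. A common eigenvector is fixed by one of $W_P$, $W_Q$ and $W_{PQ}$. Since $P$, $Q$ and $PQ$ are squares, it is a lift. This proves (a).

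Let $N$ be admissible and let $\Gamma$ be a supergroup. Proposition \ref{prop:super} below and Lemma \ref{lem:old} leave three possibilities:
\begin{itemize}
\item $\M(\Gamma)\subseteq\Mo(N)$;
\item $\E(N)=\{p\}$, and the Atkin--Lehner involution at $p$ fixes every element of $\M(\Gamma)$;
\item $49\,\|\,N$, so that $\E(N)=\{7\}$, and $\M(\Gamma)\subseteq X^E|V_7$ with $E$ as in Lemma \ref{lem:seven}.
\end{itemize}
If $\E(N)=\emptyset$, only the first occurs, and $\Mt(N)=0$ by Lemma \ref{lem:minimal}. This proves (b). If $\E(N)=\{p\}$, then $\M(\Gamma)$ is orthogonal to $\Mm(N)^-$ in all three cases, the third by Lemma \ref{lem:seven}. On the other hand $\Mm(N)^+$ is fixed by the supergroup $\langle\Gamma_0(N),W_{p^n}\rangle$, where $p^n\,\|\,N$. This proves (c).

The asymptotic formula is Proposition \ref{prop:weyl}. We have $c(N)>0$ because $p^2\mid N$ implies $p\ge7$.
\end{proof}

\section{The supergroups of $\Gamma_0(N)$}\label{sec:super}

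\subsection{The local problem}
For integers $r,s\ge0$ let
\[
K(r,s)=\left\{\mat abcd\in\SL(\Z_p)\;:\;b\in p^r\Z_p,\ c\in p^s\Z_p\right\}.
\]
The next lemma is in the spirit of Borevich's description of the linear groups which contain the diagonal matrices \cite{Bo}.

\begin{lemma}\label{lem:local}
Let $n\ge0$. Assume that $p\ge5$ if $n=2$ and that $p\ge7$ if $n\ge3$. Let $L\supsetneq K(0,n)$ be a compact subgroup of $\SL(\Q_p)$. Then $n\ge1$ and one of the following holds.
\begin{enumerate}[(A)]
\item $L$ contains $u(1/p)$ or $l(p^{n-1})$.
\item $n=2m$ is even and $L$ contains $\mat0{-p^{-m}}{p^m}0$.
\item $p^n=25$ or $49$, and $V_pLV_p^{-1}$ is the preimage in $\SL(\Z_p)$ of a subgroup $E\supset D$ of $\PSL(\F_p)$, with $E\cong S_3$ if $p=5$ and $E\cong A_4$ if $p=7$.
\end{enumerate}
\end{lemma}
\begin{proof}
Being compact, $L$ preserves a lattice $\Lambda\subset\Q_p^2$. We claim that $\Lambda=p^i\Z_p\oplus p^j\Z_p$ for some $i,j$. If $p\ge5$, this holds because $\Lambda$ is preserved by $\diag(2,1/2)$, whose eigenvalues are distinct modulo $p$. If $n\le1$, then $\Lambda$ is preserved by $\Pi=\mat01p0=u(1)+l(p)-2$. As $\Z_p[\Pi]$ is a discrete valuation ring with uniformizer $\Pi$, we get $\Lambda=\Pi^k\Z_p^2$ for some $k$, and the claim follows again.

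After conjugation by a power of $V_p$ we may thus assume that
\[
K(r,s)\subsetneq L\subseteq\SL(\Z_p),\qquad r,s\ge0,\quad r+s=n.
\]
In particular $n\ge1$. Now (A) says that $L$ contains $u(p^{r-1})$ or $l(p^{s-1})$, and (B) holds if $r=s$ and $w\in L$. Conjugating by $w$ if necessary, we assume that $r\le s$. If $r=0$, then (A) follows from (G1).

\emph{The case $r=s=1$.} Here $L$ is the preimage of a subgroup $E\supsetneq D$ of $G=\PSL(\F_p)$, and we apply (G3). If $p$ divides $|E|$, then $E$ contains a subgroup of order $p$ normalized by $D$. This is $U$ or $U^-$, so (A) holds. If the normalizer of $D$ in $E$ is larger than $D$, then $w\in E$, so (B) holds. Otherwise $D$ is a proper self-normalizing cyclic subgroup of a group which is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. There are just two such configurations: $|D|=2$ in a dihedral group of twice odd order, and $|D|=3$ in $A_4$. Since $|D|=(p-1)/2$ and $p\nmid|E|$, we obtain (C).

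\emph{The case $r\ge1$, $s\ge2$.} Here $p\ge7$. Suppose that (A) fails. We first show that $L'=L\cap K(0,1)$ equals $K(r,s)$.

Choose $r',s'$ maximal with $L'\subseteq K(r',s')$, so that $r'\le r$ and $1\le s'\le s$. Let $P$ be the pro-$p$ subgroup of $K(r',s')$ defined by $a\equiv d\equiv1\bmod p$, and let $D_0$ be the group of matrices $\diag(t,t^{-1})$ with $t^{p-1}=1$. Then $K(r',s')=PD_0$ and $L'=(L'\cap P)D_0$. Consider the homomorphism
\[
\phi:P\to\F_p^2,\qquad\mat abcd\mapsto(p^{-r'}b,\;p^{-s'}c).
\]
By the choice of $r'$ and $s'$, the subspace $\phi(L'\cap P)$ lies in neither axis. It is stable under $(x,y)\mapsto(t^2x,t^{-2}y)$ for all $t\in\F_p^\times$. Since $p\ge7$, some $t$ has $t^2\ne t^{-2}$, and so $\phi(L'\cap P)=\F_p^2$.

Every element of $\ker\phi$ is a product $l(y)\delta u(x)$, where $\delta\in P$ is diagonal, $x\in p^{r'+1}\Z_p$ and $y\in p^{s'+1}\Z_p$. Here $\delta\in L'$, while $u(x)$ and $l(y)$ are $p$-th powers in $P$. So the closed subgroup $L'\cap P$ maps onto the Frattini quotient of $P$, and therefore equals $P$. Thus $L'=K(r',s')$. As (A) fails, $L'=K(r,s)$.

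It follows that the kernel of reduction modulo $p$ on $L$ is the same as on $K(r,s)$. Consider its image in $\mathfrak{sl}_2(\F_p)$ under $1+pY\mapsto Y\bmod p$. This is the upper triangular subalgebra if $r=1$ and the diagonal subalgebra if $r\ge2$, and it is normalized by $L$. For $r=1$ this would give $L\subseteq K(0,1)$, hence $L=K(r,s)$, which is excluded. So $r\ge2$, every element of $L$ is diagonal or antidiagonal modulo $p$, and $K(r,s)$ has index two in $L$.

By the Schur--Zassenhaus theorem, all complements of $P$ in $K(r,s)$ are conjugate to $D_0$. Hence some $h\in L\setminus K(r,s)$ normalizes $D_0$. Such an $h$ is antidiagonal, so $w\in L$. Since $w$ normalizes $K(r,s)$ we have $r=s$, and (B) holds.
\end{proof}

\subsection{From local to global}\label{sub:global}
Let $N=\prod p^{n_p}$ be arbitrary and put $K_p=K(0,n_p)\subseteq\SL(\Z_p)$. We regard a supergroup $\Gamma$ as a subgroup of $\SL(\Q)$ containing $-1$. Let $H$ be its closure in $\SL(\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite adeles. The group $\Gamma_0(N)$ is dense in $K=\prod_pK_p$ and has finite index in $\Gamma$. Therefore $H=\Gamma K$ is compact and $H\cap\SL(\Q)=\Gamma$.

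Let $H_p\supseteq K_p$ be the intersection of $H$ with the factor $\SL(\Q_p)$. It is normal in $H$. We record two consequences.
\begin{enumerate}[(H1)]
\item A matrix in $\SL(\Q)$ which lies in $H_p$ at $p$, and in $K_q$ at all $q\ne p$, belongs to $\Gamma$.
\item If $H_p=K_p$ for all $p$, then $\Gamma$ normalizes every $K_p$, and hence normalizes $\Gamma_0(N)$.
\end{enumerate}

\begin{prop}\label{prop:super}
Suppose that none of $4$, $9$, $25$ divides $N$. Every supergroup $\Gamma$ of $\Gamma_0(N)$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $\Gamma$ contains $u(1/p)$ or $l(N/p)$ for a prime $p\mid N$.
\item $\Gamma$ contains an Atkin--Lehner involution $W_Q$ with $Q>1$ a square.
\item $49\,\|\,N$, and $V_7\Gamma V_7^{-1}$ contains the preimage in $\Gamma_0(N/49)$ of a subgroup $E\supset D$ of $\PSL(\F_7)$ isomorphic to $A_4$.
\end{enumerate}
\end{prop}
\begin{proof}
If $H_p\ne K_p$ for some $p$, apply Lemma \ref{lem:local} to $L=H_p$. By (H1), its three cases give (a), (b) with $Q=p^{n_p}$, and (c). Otherwise (H2) and (G2) show that $\Gamma$ contains some $W_Q$ with $Q>1$. This element lies in $\PSL(\Q)$, so its determinant $Q$ is a square.
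\end{proof}

\section{The genuinely new spectrum}\label{sec:weyl}

\subsection{Weyl's law}
Let $\beta$ be the Dirichlet inverse of the divisor function and put $\nu(N)=\sum_{d\mid N}\beta(N/d)[\PSL(\Z):\Gamma_0(d)]$. By \eqref{eq:weyl} and newform theory, there are $\frac{\nu(N)}{12}T^2+O(T\ln T)$ newforms on $\Gamma_0(N)$ with $|R|\le T$. The function $\nu$ is multiplicative, with
\[
\nu(p)=p-1,\qquad\nu(p^2)=p^2-p-1,\qquad\nu(p^n)=p^{n-3}(p-1)^2(p+1)\quad(n\ge3).
\]

\begin{prop}\label{prop:weyl}
If $N$ is admissible, then $\sum_{|R|\le T}\dim\Mg(N,R)$ is given by \eqref{eq:count}.
\end{prop}
\begin{proof}
We use parts (b) and (c) of the main theorem. If $\E(N)=\emptyset$, then $c(N)=\nu(N)$ and there is nothing more to prove. So let $N=p^{2m}M$ with $p\nmid M$ and $\E(N)=\{p\}$. We say that a function of $R$ has \emph{density} $\delta$ if its sum over $|R|\le T$ is $\delta\frac{\nu(M)}{12}T^2+O(T\ln T)$. We must show that $\dim\Mm(N,R)^-$ has density $c(p^{2m})$.

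For a character $\psi$ modulo $p^j$, the part of $\M(p^jM,\psi)$ which is new at the primes dividing $M$ has dimension
\begin{equation}\label{eq:sieve}
\sum_{d\mid M}\beta(M/d)\dim\M(p^jd,\psi).
\end{equation}
For trivial $\psi$, let $\tau_j(R)$ be the trace of $W_{p^j}$ on this part. It is given by the same formula with traces in place of dimensions.

\emph{Newforms with $w_p=-1$.} Clearly $\tau_0$ has density $1$. For even $j>0$, the group $\langle\Gamma_0(p^jd),W_{p^j}\rangle$ is conjugate to a congruence subgroup with half the index of $\Gamma_0(p^jd)$. By \eqref{eq:weyl}, $\tau_j$ then has density $0$. If $g$ is a newform of level $p^iM$ and $0\le e\le j-i$, then $W_{p^j}$ sends $g|V_{p^e}$ to $w_p(g)\,g|V_{p^{j-i-e}}$, where $w_p(g)=1$ if $i=0$. So $g$ contributes $w_p(g)$ to $\tau_j$ if $j-i$ is even, and $0$ otherwise. The trace on the new space of level $N$ is therefore $\tau_{2m}-\tau_{2m-2}$. Hence the newforms of level $N$ with $w_p=-1$ have density
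\begin{equation}\label{eq:minus}
\tfrac12\big(\nu(p^2)+1\big)=\tfrac12p(p-1)\quad\text{if }m=1,\qquad\tfrac12\nu(p^{2m})\quad\text{if }m\ge2.
\end{equation}

\emph{Twists with $w_p=-1$.} By Lemma \ref{lem:minimal}, a newform of level $N$ is non-minimal exactly when $\pi_p$ is $\pi(\mu,\mu^{-1})$ or $\mu\,\mathrm{St}$, with $a(\mu)=m$. The restriction of $\mu$ to $\Z_p^\times$ defines a primitive character $\eta$ modulo $p^m$, unique up to inversion, and $w_p=\eta(-1)$ by (L3). Let $\eta$ be odd.

If $\eta^2=1$, then $m=1$ and $p\equiv3\bmod4$. The corresponding newforms are the twists by $\eta$ of the newforms of levels $M$ and $pM$. They have density $1+(p-1)=p$.

If $\eta^2\ne1$, then $\eta^2$ is primitive. By (L1), twisting by $\eta$ maps the newforms belonging to $\{\eta,\bar\eta\}$ bijectively onto the newforms in $\M(p^mM,\eta^2)$. These are counted by \eqref{eq:sieve} with $j=m$ and $\psi=\eta^2$. The even characters modulo $p^m$ form a cyclic group. The sum of the spaces $\M(p^md,\psi)$ over its subgroup of order $k$ is the space of forms on a congruence subgroup of index $k$ in $\Gamma_0(p^md)$. By \eqref{eq:weyl} and M\"obius inversion, the average of \eqref{eq:sieve} over the even $\psi$ of any given order has density $p^{m-1}(p+1)$. The number of odd primitive $\eta$ with $\eta^2=\psi$ depends only on the order of $\psi$. The total density in this case is thus $\frac12h\,p^{m-1}(p+1)$, where $h$ is the number of odd primitive $\eta$ with $\eta^2\ne1$.

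We subtract these densities from \eqref{eq:minus}. For $m=1$ the result is
\begin{align*}
\tfrac12p(p-1)-\tfrac14(p-1)(p+1)&=\tfrac14(p-1)^2&&\text{if }p\equiv1\bmod4,\\
\tfrac12p(p-1)-\tfrac14(p-3)(p+1)-p&=\tfrac14(p-1)(p-3)&&\text{if }p\equiv3\bmod4.
\end{align*}
For $m\ge2$ we have $h=\frac12p^{m-2}(p-1)^2$, and the result is $\frac14\nu(p^{2m})$. In each case this is $c(p^{2m})$.
\end{proof}

\subsection{Multiplicity}
\begin{proof}[Proof of Proposition \ref{prop:mult}]
By the main theorem $N$ is admissible and $f$ is minimal. Put $\chi=\left(\frac\cdot p\right)$. By (L2), $f\otimes\chi$ is a minimal newform of level $N$ with trivial Nebentypus. If $q\in\E(N)$, then $\pi_q$ is supercuspidal by Lemma \ref{lem:minimal}. By (L4), the twist changes $w_q$ exactly when $q=p\equiv1\bmod4$. The first assertion now follows from the main theorem. If $p\equiv3\bmod4$, then $\chi(-1)=-1$, so twisting interchanges even and odd forms.
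\end{proof}

\section{Nebentypus and lifts with character}\label{sec:char}

Let $\chi=\prod\chi_p$ be an even Dirichlet character modulo $N$, with $\chi_p$ a character modulo $p^{n_p}$. Evaluation at the lower right entry makes $\chi$ a character of $\Gamma_0(N)$ and $\chi_p$ a character of $K_p$. A form in $\M(N,\chi)$ is a \emph{lift with character} if it is an eigenfunction of every element of some supergroup. Let $\Ma(N,\chi)$, the \emph{absolutely new} space, consist of the elements of $\Mm(N,\chi)$ orthogonal to all lifts with character.

Suppose that $N=p^2M$ with $p\nmid M$ and that $\chi_p$ is imprimitive. Put $\chi'=\prod_{q\ne p}\chi_q$, and let $\Gamma_0(M)\subseteq\SL(\Z)$ act by $g\mapsto\overline{\chi'(\gamma)}\,g|\gamma$. Let $X$ now be the space of cusp forms fixed in this action by all $\gamma\equiv1\bmod p$. It is a representation of $\SL(\F_p)$, and $\M(N,\chi)|V_p^{-1}$ is the $\chi_p$-eigenspace of the diagonal subgroup. The proof of Lemma \ref{lem:cusp}, with $Z=\bigoplus_\psi\M(pM,\psi\chi')$ summed over all $\psi$ modulo $p$, shows that $\Mm(N,\chi)|V_p^{-1}\subseteq X^c$.

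We call $p$ \emph{sporadic} if $p^{n_p}=25$ and $\chi_p$ has order $4$, or if $p^{n_p}=49$ and $\chi_p$ has order $3$.

\begin{thm}\label{thm:char}
We have $\Ma(N,\chi)=0$ if some prime $p\mid N$ satisfies one of the conditions
\begin{enumerate}[(i)]
\item $n_p$ is even and $\chi_p^2=1$;
\item $p\le5$, $n_p\ge3$ and $\chi_p$ is imprimitive.
\end{enumerate}
Otherwise $\Ma(N,\chi)$ consists of those $f\in\Mm(N,\chi)$ such that, for each sporadic $p$, the vector $f|V_p^{-1}$ lies in a sum of irreducible representations of $\SL(\F_p)$ of dimension $(p-1)/2$. In particular it is then all of $\Mm(N,\chi)$ if no prime is sporadic.
\end{thm}

We need one more local result.

\begin{lemma}\label{lem:prim}
Let $\chi$ be primitive modulo $p^n$, where $n\ge2$ and $p^n\ne4$. Then $\chi$ does not extend from $K(0,n)$ to a character of a larger compact subgroup of $\SL(\Q_p)$.
\end{lemma}
\begin{proof}
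Suppose that $\psi$ extends $\chi$ to $L\supsetneq K(0,n)$. The representation of $\SL(\Q_p)$ compactly induced from $\psi$ has an irreducible quotient, and this occurs in the restriction of an irreducible smooth representation $\pi$ of $\GL(\Q_p)$. Thus $\pi$ contains a $\psi$-eigenvector $\varphi\ne0$, and so is infinite-dimensional. The matrices $\diag(t,1)$, $t\in\Z_p^\times$, act on the $\chi$-eigenspace of $K(0,n)$. After twisting $\pi$ we may assume that they fix a non-zero vector there. Then $a(\pi)\le n$, while the central character has conductor exponent $n$. By (L1), $\pi$ is a principal series representation.

We may therefore regard $\varphi$ as a function on non-zero row vectors with $\varphi(tv)=\mu(t)\varphi(v)$ for a quasi-character $\mu$, the group $\SL(\Q_p)$ acting by right translation. The support $\Omega\subseteq\mathbb P^1(\Q_p)$ of $\varphi$ is stable under $L$. If $x$ has valuation between $1$ and $n-1$, then
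\begin{equation}\label{eq:conj}
l(-x)\,u(p^{n-1}/x)\,l(x)=\begin{pmatrix}1+p^{n-1}&p^{n-1}/x\\-p^{n-1}x&1-p^{n-1}\end{pmatrix}
\end{equation}
lies in $K(0,n)$, fixes $(x,1)$, and is not in the kernel of $\chi$. So $\varphi(x,1)=0$. Hence $\Omega$ is one of the two $K(0,n)$-orbits
\[
\Omega_0=\{(x:1):x\in p^n\Z_p\},\qquad\Omega_\infty=\{(1:y):y\in\Z_p\},
\]
or their union.

Suppose that it is the union. Applying diagonal matrices to $(0,1)$ and $(1,0)$ gives $\chi=\mu=\chi^{-1}$ on $\Z_p^\times$, so $p^n=8$. The complement of $\Omega$ then consists of the $(x:1)$ with $x\in(2+4\Z_2)\cup(4+8\Z_2)$. In the Bruhat--Tits tree, the convex hulls of $\Omega$ and of its complement meet in a single edge, and this edge separates $\Omega_0$ from $\Omega_\infty$. Since $\SL(\Q_2)$ acts without inversions, $L$ preserves $\Omega_\infty$.

In every case, then, $L$ preserves $\Omega_0$ or $\Omega_\infty$. The matrix $\mat0{-1}{p^n}0$ interchanges these sets, normalizes $K(0,n)$ and replaces $\chi$ by $\bar\chi$. So we may assume that $L$ lies in the stabilizer $K(0,1)$ of $\Omega_\infty$. By (G1), $L$ contains $l(p^{n-1})$. Now \eqref{eq:conj} with $x=p^{n-1}$ gives $\psi(u(1))\ne1$, a contradiction.
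\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Under (i), $W_{p^{n_p}}$ acts unitarily on $\M(N,\chi)$, and its eigenvectors are lifts with character. Assume (ii) and $\Mm(N,\chi)\ne0$. A minimal principal series has the same conductor as its central character, and a minimal special representation has conductor exponent $1$. So the minimal newforms are supercuspidal at $p$, and (L1) gives $a(\chi_p)\le\lfloor n_p/2\rfloor\le n_p-2$. Thus $\chi$ is defined modulo $M=N/p^2$. The proof of Proposition \ref{prop:cube} now applies to the action $g\mapsto\overline{\chi(\gamma)}\,g|\gamma$ of $\Gamma_0(M)$, and shows that lifts with character span $\M(N,\chi)$.

Assume from now on that no prime satisfies (i) or (ii). Suppose that $\chi_p$ extends to a compact group $L\supsetneq K_p$. If $n_p\ge2$, then $\chi_p$ is imprimitive by Lemma \ref{lem:prim}. The failure of (i) and (ii) then shows that Lemma \ref{lem:local} applies. Case (B) of that lemma would force $\chi_p^2=1$, and so cannot occur. In case (C) the prime $p$ is sporadic. Indeed, the only other possibility is $p=7$ with $\chi_7$ odd, and this is excluded because $-1$ is a commutator in the preimage of $A_4$ in $\SL(\F_7)$. In case (A) we have $p\ge5$ or $n_p=1$. In neither (A) nor (C) is $K_p$ normal in $L$.

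Let $g\ne0$ transform under a supergroup $\Gamma$ by a character $\psi$. Since $\psi$ restricts to $\chi$ on $\Gamma_0(N)$, it extends continuously to the group $H$ of Section \ref{sub:global}. Suppose that $H_p=K_p$ for all $p$, and choose $\gamma\in\Gamma$ and $p$ with $\gamma\notin K_p$. Then $\gamma$ normalizes $K_p$ and fixes $\chi_p$. So $\chi_p$ extends to the finite cyclic extension $K_p\langle\gamma\rangle$ of $K_p$, contrary to the previous paragraph. Hence some $H_p$ is of type (A) or (C).

In case (A), $\psi$ is trivial on the root subgroup $u(p^{-1}\Z_p)$ or $l(p^{n_p-1}\Z_p)$ contained in $H_p$. For $p\ge5$ this is because its elements are commutators with $\diag(2,1/2)$. For $n_p=1$ it is conjugate in $H_p$ to a root subgroup of $K_p$. By (H1), $g$ is fixed by $u(1/p)$ or $l(N/p)$, and so $g$ is old by Lemma \ref{lem:old}.

It remains to consider, for sporadic $p$, the vectors in the $\chi_p$-eigenspace of $X$ which are eigenvectors of the preimage $\tilde E\subset\SL(\F_p)$ of a group $E$ as in (C). All of these give lifts with character. For both primes there are two such groups $E$, and together they generate $\PSL(\F_p)$. The cuspidal representations on which $-1$ acts by $\chi_p(-1)$ have dimensions $(p-1)/2$, $(p-1)/2$ and $p-1$. The first two are irreducible on $\tilde E$, and so contain no eigenvector of $\tilde E$.

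Let $\rho$ be the third. For $p=5$ its character is $0$ on elements of order $4$ and $1$ on elements of order $3$. For $p=7$ its values were given in Lemma \ref{lem:seven}. These values show that the $\chi_p$-eigenspace of $\rho$ has dimension two and contains an eigenvector of each $\tilde E$. The two eigenvectors are independent, since $\rho$ is irreducible, and so they span the eigenspace. Thus $f\in\Mm(N,\chi)$ is orthogonal to these lifts if and only if the $\rho$-isotypic component of $f|V_p^{-1}$ vanishes.
\end{proof}

For trivial $\chi$ it follows that absolutely new forms exist if and only if $N$ is admissible and $\E(N)=\emptyset$. The genuinely new forms on $\Gamma_0(49)$, for example, transform by a quadratic character of $\langle\Gamma_0(49),W_{49}\rangle$. This group is conjugate to the group $7F^0$ of index $28$, one of those for which the role of characters was left undecided in \cite[Section 8]{St}.

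\section{Concluding remarks}

The statements on even and odd forms aside, our arguments use only unitary group actions, newform theory and \eqref{eq:weyl}. They apply equally to holomorphic cusp forms of even weight $k$, with the usual dimension formula in place of Weyl's law. The genuinely new subspace of $S_k(\Gamma_0(N))$ is therefore zero if $N$ is not admissible. Otherwise it is described by Theorem \ref{thm:main} and has dimension $\frac{c(N)}{12}k+O_N(1)$.

Two variants of the definition deserve mention. One could require supergroups to be conjugate to congruence subgroups of level less than $N$. This changes nothing, since all the supergroups from which we constructed lifts have this property. One could also discard the twists of all lifts. By (L2), two minimal newforms on $\Gamma_0(N)$ can only be related by a quadratic character whose conductor has square dividing $N$. Proposition \ref{prop:mult} then shows that nothing remains at the admissible levels with $\E(N)=\{p\}$ and $p\equiv1\bmod4$, while the genuinely new space is unchanged at all other levels.

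Our results concern forms, and hence eigenvalues counted with multiplicity. They do not exclude that a genuinely new form shares its Laplace eigenvalue with an unrelated form by accident. That question is of the same nature as the conjectured simplicity of the cuspidal spectrum of the modular group.

\end{document}
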